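# Dropping Ones by the Derivation Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the derivation relation and the harmonic product remove the entries 1 from several classes of indices of multiple zeta values. This proves the conjecture of Hirose, Maesaka, Seki and Watanabe on the Drop 1 relation for these indices. It also shows that the extended double shuffle relation implies the duality for infinite families of indices of unbounded depth and height. We do not settle either problem for all indices.

## 1. Introduction

An index is a tuple $\mathbf k=(k_1,\dots,k_r)$ of positive integers, and it is admissible if $k_r\ge 2$. Its depth is $r$ and its height is the number of entries greater than 1. An admissible index defines the multiple zeta value (MZV)
$$\zeta(\mathbf k)=\sum_{0<n_1<\dots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}}.$$

We use the following notation.

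- $\mathfrak H:=\mathbb Q\langle x,y\rangle\supset\mathfrak H^1:=\mathbb Q+y\mathfrak H\supset\mathfrak H^0:=\mathbb Q+y\mathfrak Hx$
- $e_k:=yx^{k-1}$ and $e_{\mathbf k}:=e_{k_1}\cdots e_{k_r}$
- $\mathfrak Q:=\mathbb Q\langle e_2,e_3,\dots\rangle$, and $\mathfrak Q_+$ its part without constant term
- $*$ : the harmonic product on $\mathfrak H^1$. For subspaces $A$ and $B$, the span of all $a*b$ is denoted by $A*B$.
- $\tau$ : the anti-automorphism of $\mathfrak H$ exchanging $x$ and $y$. The dual index $\mathbf k^\dagger$ is given by $e_{\mathbf k^\dagger}=\tau(e_{\mathbf k})$.
- $\varphi$ : the automorphism of $\mathfrak H$ with $\varphi(x)=x+y$ and $\varphi(y)=-y$
- $\partial_n$ : the derivation of $\mathfrak H$ with $\partial_n(x)=-\partial_n(y)=y(x+y)^{n-1}x$
- $\{k\}^m$ : the entry $k$ repeated $m$ times

The derivation relation [IKZ] and the linear part of Kawashima's relation [Kaw] are the spaces
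$$\mathsf{Der}:=\sum_{n\ge1}\partial_n(\mathfrak H^0),\qquad \mathsf{LinKaw}:=\varphi(y\mathfrak H*y\mathfrak H)\,x.$$
The subspace $\partial_1(\mathfrak H^0)$ is Hoffman's relation. We put
$$\mathsf{Hof}^*:=\mathfrak Q*\partial_1(\mathfrak H^0),\qquad \mathsf{Der}^*:=\mathfrak Q*\mathsf{Der},\qquad \mathsf{LinKaw}^*:=\mathfrak Q*\mathsf{LinKaw}.$$

Hirose, Maesaka, Seki and Watanabe [HMSW] constructed a projection $\mathcal D:\mathfrak H^0\to\mathfrak Q$ which rewrites every MZV in terms of indices without 1. Its kernel is denoted by $\mathsf{Drop1}$. They proved $\mathsf{LinKaw}^*\subset\mathsf{Drop1}$ and conjectured equality, on the basis of computations up to weight 17.

The conjecture amounts to $e_{\mathbf k}-\mathcal D(e_{\mathbf k})\in\mathsf{LinKaw}^*$ for every admissible $\mathbf k$. For height one, this is the formula of Kaneko and Sakata [KS]. Murahara and Sakata [MS] extended that formula to certain sums of MZVs by using the derivation relation.

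We call an admissible index *tame* if it satisfies one of the following conditions.

- (a) At most one entry is 1.
- (b) It has the form $(\{1\}^m,k_1,\dots,k_r)$ with $m\ge0$, $r\ge1$ and all $k_i\ge2$.
- (c) It has the form $(k_1,\dots,k_r,1,\{l\}^j,1,\{l\}^j)$ with $r\ge0$, $j\ge1$, $l\ge2$ and all $k_i\ge2$.
- (d) Its depth is at most 4.

**Theorem 1.1.** *If $\mathbf k$ is tame, then*
$$e_{\mathbf k}-\mathcal D(e_{\mathbf k})\in\mathsf{Der}^*.$$
*In the cases* (a) *and* (c), *this element lies in $\mathsf{Hof}^*$. If $\mathbf k$ or $\mathbf k^\dagger$ is tame, then it lies in $\mathsf{LinKaw}^*$.*

An older open problem asks whether the extended double shuffle relation of Ihara, Kaneko and Zagier [IKZ] implies the duality $\zeta(\mathbf k)=\zeta(\mathbf k^\dagger)$. Kajikawa [Kaj] proved this for the sum of all MZVs of given weight, depth and height. Kawasaki and Tanaka [KT] proved it for double zeta values and for certain sums, and Li [L] treated further sums.

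Theorem 1.1 gives the following result on individual indices.

**Theorem 1.2.** *Let $R$ be a commutative $\mathbb Q$-algebra and let $Z_R:\mathfrak H^0\to R$ satisfy the extended double shuffle relation. Write $\zeta_R(\mathbf k):=Z_R(e_{\mathbf k})$. If $\mathbf k$ and $\mathbf k^\dagger$ are both tame, then $\zeta_R(\mathbf k)=\zeta_R(\mathbf k^\dagger)$. In particular, for all $l,m,n\ge0$,*
$$\begin{aligned}
\zeta_R(\{1\}^l,\{2\}^n,m+2)&=\zeta_R(\{1\}^m,\{2\}^n,l+2),\\
\zeta_R(\{1\}^l,\{2\}^m,3,\{2\}^n)&=\zeta_R(\{2\}^n,1,\{2\}^m,l+2),\\
\zeta_R(\{2\}^l,1,\{2\}^m,3,\{2\}^n)&=\zeta_R(\{2\}^n,1,\{2\}^m,3,\{2\}^l),\\
\zeta_R(\{2\}^l,3,\{2\}^m,1,\{2\}^{n+1})&=\zeta_R(\{2\}^n,3,\{2\}^m,1,\{2\}^{l+1}),\\
\zeta_R(\{2\}^m,3,\{2\}^m,3,\{2\}^n)&=\zeta_R(\{2\}^n,1,\{2\}^{m+1},1,\{2\}^{m+1}).
\end{aligned}$$

The proof reduces the two sides separately to elements of $\mathfrak Q$. The results of [HMSW] then force the two reductions to coincide, so neither has to be computed.

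Both theorems are partial answers. Remark 3.6 explains where the method stops.

## 2. The Harmonic Algebra

We recall the structure of the harmonic algebra, following Hoffman [H], and set up the filtration used in Section 3.

### 2.1. Quasi-symmetric functions

Let $X=(X_1,X_2,\dots)$ be commuting variables. The assignment
$$e_{k_1}\cdots e_{k_r}\longmapsto\sum_{n_1<\dots<n_r}X_{n_1}^{k_1}\cdots X_{n_r}^{k_r}$$
identifies $(\mathfrak H^1,*)$ with the algebra of quasi-symmetric functions. We write $w(X)$ for the image of $w$. We write $w(X_{<n})$, $w(X_{\le n})$, $w(X_{>n})$ and $w(X_n)$ for its restrictions to the indicated variables.

The element $e_k$ is the $k$-th power sum, and the word $y^m$ is the $m$-th elementary symmetric function.

Let $\mathfrak Q[y]$ be the subalgebra of $(\mathfrak H^1,*)$ generated by $\mathfrak Q$ and $y$. By Newton's formula, $y^m$ equals $y^{*m}/m!$ plus lower $*$-powers of $y$ with coefficients in $\mathfrak Q$. Hence
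$$\mathfrak Q[y]=\sum_{m\ge0}\mathfrak Q*y^m. \tag{2.1}$$

### 2.2. Coproduct

Deconcatenation of words in the letters $e_k$,
$$\Delta(e_{k_1}\cdots e_{k_r})=\sum_{i=0}^r e_{k_1}\cdots e_{k_i}\otimes e_{k_{i+1}}\cdots e_{k_r},$$
makes $(\mathfrak H^1,*)$ a commutative Hopf algebra. We write $\Delta(w)=\sum w_{(1)}\otimes w_{(2)}$, and denote the counit and the antipode by $\varepsilon$ and $S$. Both $\mathfrak Q$ and $\mathfrak Q[y]$ are Hopf subalgebras.

The coproduct corresponds to cutting the ordered set of variables into two intervals. Therefore the antipode axiom gives
$$w(X_{>n})=\sum S(w_{(1)})(X_{\le n})\,w_{(2)}(X),\qquad w(X_{<n})=\sum w_{(1)}(X_{\le n})\,S(w_{(2)})(X_n). \tag{2.2}$$

Let $G:=\operatorname{Spec}(\mathfrak Q,*)$, an affine group scheme over $\mathbb Q$. We regard $\mathfrak Q^{\otimes m}$ as the ring of regular functions on $G^m$. For $u\in\mathfrak Q$ and points $U,V$ of $G$, we have
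$$u(UV)=\sum u_{(1)}(U)\,u_{(2)}(V),\qquad u(U^{-1})=S(u)(U),\qquad u(1)=\varepsilon(u).$$

### 2.3. Filtration by the number of ones

Let $F_m\subset\mathfrak H^0$ be the span of the words in which the letter $e_1=y$ occurs at most $m$ times, when they are written in the letters $e_k$. Thus $F_0=\mathfrak Q$.

For $m\ge1$, we identify $F_m/F_{m-1}$ with the space of regular functions on $G^{m+1}$ which vanish on $U_m=1$, by
$$u_0\,e_1u_1\,e_1\cdots e_1u_m\longmapsto u_0(U_0)u_1(U_1)\cdots u_m(U_m)\qquad(u_i\in\mathfrak Q,\ u_m\in\mathfrak Q_+).$$
We call the function attached to an element of $F_m$ its *symbol*.

### 2.4. Derivations

Let $t$ be a central variable, and put $y_t:=y(1-ty)^{-1}$. By [IKZ, Theorem 4], written with all words reversed, the automorphism
$$\Gamma:=\exp\Bigl(\sum_{n\ge1}\frac{t^n}{n}\partial_n\Bigr)$$
of $\mathfrak H[[t]]$ is given by
$$\Gamma(x)=(1-ty)^{-1}x=x+t\,y_tx,\qquad \Gamma(y)=y-t\,y_tx. \tag{2.3}$$
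Each $\partial_n$ preserves $\mathfrak H^0$, so
$$(\Gamma-1)\bigl(\mathfrak H^0[[t]]\bigr)\subset\mathsf{Der}[[t]]. \tag{2.4}$$

## 3. Dropping Ones

Put
$$W_1:=\mathfrak Q+\mathsf{Hof}^*\ \subset\ W:=\mathfrak Q+\mathsf{Der}^*.$$
Both are $\mathfrak Q$-submodules of $(\mathfrak H^0,*)$. In this section we show that $e_{\mathbf k}\in W$ for every tame index $\mathbf k$. The two lemmata on symbols that we use are proved in Subsection 4.3.

### 3.1. One entry 1

**Proposition 3.1.** *We have $F_1\subset W_1$.*

*Proof.* Let $u\in\mathfrak Q$ be a word. By Lemma 4.5,
$$\partial_1(u)\equiv\sum_{u=u'u'',\ u''\ne1}u'e_1u''\pmod{F_0},$$
where $u'$ and $u''$ are words in $e_2,e_3,\dots$. Hence the symbol of $\partial_1(u)$ is $u(U_0U_1)-u(U_0)$.

Let $\phi(P;A)=\sum_i q_i(P)u_i(A)$ be any regular function on $G^2$. By Lemma 4.4, the element $\sum_i q_i*\partial_1(u_i)$ of $\mathsf{Hof}^*\cap F_1$ has the symbol
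$$\phi(U_0U_1;U_0U_1)-\phi(U_0U_1;U_0). \tag{3.1}$$

Now let $w\in F_1$ have the symbol $g$, and choose $\phi(P;A):=g(A,A^{-1}P)$. Then (3.1) equals
$$g(U_0U_1,1)-g(U_0,U_1)=-g(U_0,U_1).$$
Therefore $w+\sum_i q_i*\partial_1(u_i)\in F_0=\mathfrak Q$. ∎

### 3.2. Two entries 1

**Proposition 3.2.** *Let $u\in\mathfrak Q$ and $v,w\in\mathfrak Q_+$. Assume that $\Delta(w)$ is invariant under the exchange of the two tensor factors. Then*
$$u\,e_1v\,e_1w+u\,e_1w\,e_1v\in W_1.$$

*Proof.* Let $u'\in\mathfrak Q$ and $v'\in\mathfrak Q_+$. By Lemma 4.5, the element $\partial_1(u'e_1v')$ of $F_2$ has the symbol
$$\bigl(u'(U_0U_1)-u'(U_0)\bigr)v'(U_2)+u'(U_0)\bigl(v'(U_1U_2)-v'(U_1)\bigr).$$

Let $\phi(P;A,B)$ be any regular function on $G^3$ which vanishes on $B=1$, that is, any element of $\mathfrak Q\otimes\mathfrak Q\otimes\mathfrak Q_+$. By Lemma 4.4 and linearity, some element of $\mathsf{Hof}^*\cap F_2$ has the symbol
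$$\phi(P;U_0U_1,U_2)-\phi(P;U_0,U_2)+\phi(P;U_0,U_1U_2)-\phi(P;U_0,U_1), \tag{3.2}$$
where $P=U_0U_1U_2$.

We choose
$$\phi(P;A,B):=u(A)\,v(B)\,w(B^{-1}A^{-1}P).$$
This is allowed because $v(1)=0$. The first and third terms of (3.2) vanish because $w(1)=0$. So (3.2) becomes
$$-u(U_0)\bigl(v(U_2)\,w(U_2^{-1}U_1U_2)+v(U_1)\,w(U_2)\bigr).$$
The assumption on $w$ says that $w(UV)=w(VU)$. Hence $w(U_2^{-1}U_1U_2)=w(U_1)$, and the last display is minus the symbol of $u\,e_1v\,e_1w+u\,e_1w\,e_1v$.

This element therefore lies in $\mathsf{Hof}^*+F_1$, which is contained in $W_1$ by Proposition 3.1. ∎

Since $\Delta(e_l^j)=\sum_{i=0}^j e_l^i\otimes e_l^{j-i}$, we may take $v=w=e_l^j$. This gives
$$u\,e_1e_l^j\,e_1e_l^j\in W_1\qquad(u\in\mathfrak Q,\ l\ge2,\ j\ge1). \tag{3.3}$$

### 3.3. Any number of initial entries 1

For $f\in\mathfrak H^1$ and $k\ge2$, define $I_k(f)\in\mathfrak H^0$ by
$$I_k(f)(X)=\sum_{n\ge1}f(X_{\le n})X_n^k.$$
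Explicitly, $I_k(f)=fe_k+(f-\varepsilon(f))x^k$. In particular $I_k(\mathfrak Q)\subset\mathfrak Q_+$.

The next lemma is a reformulation of the result of Murahara and Sakata [MS]. We include a proof in the form that we need.

**Lemma 3.3.** *We have $I_k(\mathfrak Q[y])\subset\mathfrak Q+\mathsf{Der}$ for every $k\ge2$.*

*Proof.* Let $\Phi$ be the continuous $\mathbb Q[[t]]$-algebra endomorphism of $\mathfrak H[[t]]$ with
$$\Phi(x)=x,\qquad\Phi(y)=y_t(1+tx).$$
We first show that
$$\Phi(\mathfrak Q_+)\subset(\mathfrak Q+\mathsf{Der})[[t]]. \tag{3.4}$$

The elements $x$ and $b:=yx$ freely generate a subalgebra $\mathfrak A$ of $\mathfrak H$ under concatenation, and $\mathfrak Q_+=b\,\mathfrak A$. Put $c:=b(1+tx)^{-1}$, so that $\Phi(c)=y_tx$. From (2.3) we obtain
$$\Gamma(x)=x+t\,y_tx,\qquad\Gamma(b)=y_tx\,(1-tx-t^2y_tx).$$
Hence $\Gamma=\Phi\circ\Theta$ on $\mathfrak A[[t]]$, where $\Theta$ is the continuous endomorphism of $\mathfrak A[[t]]$ given by
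$$\Theta(x)=x+tc,\qquad\Theta(b)=c\,(1-tx-t^2c).$$

The map $\Theta$ preserves $\mathfrak Q_+[[t]]$ and is the identity modulo $t$, so it is bijective on $\mathfrak Q_+[[t]]$. For $w\in\mathfrak Q_+$, (2.4) now gives
$$\Phi(w)=\Gamma\bigl(\Theta^{-1}(w)\bigr)\equiv\Theta^{-1}(w)\pmod{\mathsf{Der}[[t]]}.$$
This proves (3.4).

Next, since $\Phi(e_k)=(1-te_1)^{-1}(e_k+te_{k+1})$, we have
$$\Phi(e_{k_1}\cdots e_{k_r})(X)=\sum_{n_1<\dots<n_r}X_{n_1}^{k_1}\cdots X_{n_r}^{k_r}\prod_{j\le n_r}(1+tX_j).$$
Let $q\in\mathfrak Q$. In every monomial of $q(X_{\le n})X_n^k$, the last variable which occurs is $X_n$. Therefore
$$\Phi\bigl(I_k(q)\bigr)(X)=\sum_{n\ge1}q(X_{\le n})X_n^k\prod_{j\le n}(1+tX_j)=\sum_{m\ge0}t^m\,I_k(q*y^m)(X).$$
By (3.4), every $I_k(q*y^m)$ lies in $\mathfrak Q+\mathsf{Der}$. The lemma follows from (2.1). ∎

The elements in Lemma 3.3 are in general sums of many words. The harmonic product allows us to pass to single words.

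**Proposition 3.4.** *For $f\in\mathfrak Q[y]$ and $w\in\mathfrak Q_+$, the concatenation $fw$ lies in $W$. In particular $e_1^mw\in W$ for all $m\ge0$.*

*Proof.* We may assume $w=e_kv$ with $k\ge2$ and $v\in\mathfrak Q$. By (2.2),
$$\begin{aligned}
(fe_kv)(X)&=\sum_{n\ge1}f(X_{<n})\,X_n^k\,v(X_{>n})\\
&=\sum v_{(2)}(X)\sum_{n\ge1}\bigl(f_{(1)}*S(v_{(1)})\bigr)(X_{\le n})\;X_n^k\,S(f_{(2)})(X_n).
\end{aligned}$$
Here $v_{(2)}\in\mathfrak Q$ and $f_{(1)}*S(v_{(1)})\in\mathfrak Q[y]$. The factor $S(f_{(2)})(X_n)$ is a polynomial in $X_n$ whose coefficients do not depend on $n$.

Thus $fe_kv$ is a finite linear combination of elements $q*I_{k'}(f')$ with $q\in\mathfrak Q$, $f'\in\mathfrak Q[y]$ and $k'\ge k$. These lie in $W$ by Lemma 3.3. ∎

### 3.4. Depth at most four

**Proposition 3.5.** *If $\mathbf k$ is admissible of depth at most 4, then $e_{\mathbf k}\in W$.*

*Proof.* By Propositions 3.1 and 3.4, only the indices $(1,j,1,k)$ and $(j,1,1,k)$ with $j,k\ge2$ remain. Modulo $F_1$, Lemma 4.5 gives
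$$\partial_1(e_1e_je_k)\equiv e_1^2e_je_k+e_1e_je_1e_k,\qquad\partial_2(e_je_k)\equiv e_1^2e_je_k+e_je_1^2e_k.$$
We already know that $F_1\subset W$ and $e_1^2e_je_k\in W$, and the assertion follows. ∎

**Remark 3.6.** The symbols used above do not span $F_2/F_1$.

To see this, let $\ell_1,\ell_2,\ell_3$ be three of the free generators of the Lie algebra of $G$, and put
$$\sum_i\alpha_i\otimes\beta_i:=\sum_{\text{cyclic}}\bigl(\ell_1\otimes[\ell_2,\ell_3]-[\ell_2,\ell_3]\otimes\ell_1\bigr).$$
This tensor is nonzero and antisymmetric. By the Jacobi identity, $\sum_i\alpha_i\beta_i=\sum_i\beta_i\alpha_i=0$.

Given a symbol, evaluate it at $U_1=e^{s\alpha_i}$, $U_2=e^{s'\beta_i}$, $U_0=(U_1U_2)^{-1}$. Then take the coefficient of $ss'$ and sum over $i$. This defines a nonzero functional on $F_2/F_1$. It kills every symbol (3.2). It also kills the symbols $\phi(P;U_0U_2)-\phi(P;U_0)$ of the elements of $\mathfrak Q*\partial_2(\mathfrak Q)$.

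So a proof of $F_2\subset W$ would have to use cancellations among terms with three or more entries 1. We do not know whether $W=\mathfrak H^0$. By Proposition 4.3 below, this equality would solve both problems of the Introduction for all indices.

## 4. Application to the Duality

### 4.1. The Drop 1 relation

We need the following known results.

**Theorem 4.1.**

1. *([Kaw]; for $\mathsf{Der}$ see also [IKZ] and [HMSW, Section 1].) The space $\mathsf{LinKaw}$ contains $\mathsf{Der}$ and $(1-\tau)(\mathfrak H^0)$.*
2. *([HMSW, Section 1].) The linear map $\mathcal D:\mathfrak H^0\to\mathfrak Q$ is the identity on $\mathfrak Q$ and vanishes on $\mathsf{LinKaw}^*$.*

Recall from [IKZ] that a linear map $Z_R:\mathfrak H^0\to R$ satisfies the extended double shuffle relation when two conditions hold. First, it is an algebra homomorphism for both the harmonic product and the shuffle product. Second, its shuffle regularization kills the difference of the two products of $u$ and $v$, for all $u\in\mathfrak H^1$ and $v\in\mathfrak H^0$.

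**Theorem 4.2** ([IKZ, Theorems 2 and 3]). *If $Z_R$ satisfies the extended double shuffle relation, then $Z_R(\mathsf{Der})=0$.*

### 4.2. Proofs of the main results

**Proposition 4.3.** *If $w\in W$, then $w-\mathcal D(w)\in\mathsf{Der}^*$. If $w\in W_1$, then $w-\mathcal D(w)\in\mathsf{Hof}^*$.*

*Proof.* Write $w=q+r$ with $q\in\mathfrak Q$, and with $r\in\mathsf{Der}^*$ or $r\in\mathsf{Hof}^*$ respectively. By Theorem 4.1, we have $r\in\mathsf{LinKaw}^*$, and so $\mathcal D(w)=\mathcal D(q)=q$. Hence $w-\mathcal D(w)=r$. ∎

*Proof of Theorem 1.1.* In the cases (a) and (c), we have $e_{\mathbf k}\in W_1$ by Proposition 3.1 and (3.3). In the cases (b) and (d), we have $e_{\mathbf k}\in W$ by Propositions 3.4 and 3.5. Proposition 4.3 gives the first two assertions.

By Theorem 4.1, we have $e_{\mathbf k}-e_{\mathbf k^\dagger}\in\mathsf{LinKaw}$, and hence $\mathcal D(e_{\mathbf k})=\mathcal D(e_{\mathbf k^\dagger})$. Thus
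$$e_{\mathbf k}-e_{\mathbf k^\dagger}=\bigl(e_{\mathbf k}-\mathcal D(e_{\mathbf k})\bigr)-\bigl(e_{\mathbf k^\dagger}-\mathcal D(e_{\mathbf k^\dagger})\bigr). \tag{4.1}$$
Together with $\mathsf{Der}^*\subset\mathsf{LinKaw}^*$, this gives the last assertion. ∎

*Proof of Theorem 1.2.* Suppose that $\mathbf k$ and $\mathbf k^\dagger$ are tame. By (4.1) and Theorem 1.1, we have $e_{\mathbf k}-e_{\mathbf k^\dagger}\in\mathsf{Der}^*$. The map $Z_R$ is multiplicative for $*$ and kills $\mathsf{Der}$ by Theorem 4.2, so it kills $\mathsf{Der}^*$. This proves the first assertion.

With $b=yx=\tau(b)$, the left-hand sides of the five identities correspond to the words
$$y^lb^{n+1}x^m,\qquad y^lb^{m+1}xb^n,\qquad b^lyb^{m+1}xb^n,\qquad b^{l+1}xb^myb^{n+1},\qquad b^{m+1}xb^{m+1}xb^n.$$
The right-hand sides correspond to their images under $\tau$. The conditions satisfied by the two sides are, in order, (b) and (b); (b) and (a); (a) and (a); (a) and (a); (a) and (c). ∎

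For example, the duality $\zeta(1,2,2)=\zeta(2,3)$ arises from
$$e_1e_2e_2-e_2e_3=e_2*\partial_1(e_2)-\partial_1(e_2e_2+e_4).$$

### 4.3. Lemmata

It remains to prove the two statements on symbols used in Section 3.

**Lemma 4.4.** *Let $q\in\mathfrak Q$ and $m\ge1$. Then $q*F_m\subset F_m$, and harmonic multiplication by $q$ multiplies the symbol by $q(U_0U_1\cdots U_m)$.*

*Proof.* Let $q$ be a word, and expand $q*(u_0e_1u_1\cdots e_1u_m)$. No new letter $e_1$ can appear. A term in which a letter of $q$ is merged with one of the $m$ letters $e_1$ lies in $F_{m-1}$.

In the remaining terms, these $m$ letters cut $q$ into $m+1$ consecutive pieces, possibly empty. Their sum is
$$\sum_{q=q_0q_1\cdots q_m}(q_0*u_0)\,e_1\,(q_1*u_1)\,e_1\cdots e_1\,(q_m*u_m).$$
Its symbol is $q(U_0\cdots U_m)\,u_0(U_0)\cdots u_m(U_m)$. ∎

**Lemma 4.5.** *Let $D_n$ be the derivation of the concatenation algebra $\mathfrak H^1=\mathbb Q\langle e_1,e_2,\dots\rangle$ with $D_n(e_1)=0$ and $D_n(e_k)=e_1^ne_k$ for $k\ge2$. For $w\in F_m$, we have $\partial_n(w)\in F_{m+n}$ and*
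$$\partial_n(w)\equiv D_n(w)\pmod{F_{m+n-1}}.$$

*Proof.* The number of letters $e_1$ in a word of $\mathfrak H^0$ equals the number of occurrences of the factor $yy$.

Let $w$ be a word. Each term of $\partial_n(w)$ is obtained by replacing one letter $x$ or $y$ with $\pm\,ypx$, where $p$ is a word of length $n-1$ in $x$ and $y$. We count the new occurrences of $yy$.

- The word $ypx$ contains at most $n-1$ occurrences, with equality only for $p=y^{n-1}$.
- No new occurrence is created at its right end.
- At its left end, a new occurrence is created exactly when the replaced letter is an $x$ preceded by $y$.

So the number of occurrences grows by at most $n$. It grows by exactly $n$ only when the first $x$ of some $e_k$ with $k\ge2$ is replaced with $y^nx$. This replacement has sign $+$ and turns $e_k$ into $e_1^ne_k$. ∎
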